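\documentclass[11pt]{amsart}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathbf a}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{quest}[lem]{Question}

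\title[Corrected Hilbert--Burch matrices]{Corrected Hilbert--Burch matrices and
torus-equivariant charts on $\Hilb^d(\A^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every monomial ideal of colength $d$ we correct the spread-out Hilbert--Burch
matrix so that it defines a torus-equivariant rational map from its entire
$2d$-dimensional parameter space to $\Hilb^d(\A^2)$, \'etale at the origin. Oszer
obtained such maps on each Bia\l ynicki-Birula cell, and his maps are restrictions
of ours. We also prove that, after taking the product with a representation of the
torus, every monomial ideal has a stable neighbourhood which is equivariantly an
open subset of a representation. Finally, we show that $(x^5,x^2y^2,y^5)$ has no
stable neighbourhood which is itself a representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. The Hilbert scheme $H=\Hilb^d(\A^2)$ parametrizes the ideals
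of colength $d$ in $R=\kk[x,y]$. It is smooth and irreducible of dimension $2d$
\cite{Fog}, and the torus $T=\G_m^2$ acts on it with the monomial ideals as fixed
points. We look for $T$-equivariant algebraic coordinates around these points.

Ellingsrud and Str\o mme \cite{ES1,ES2} initiated the description of the
Bia\l ynicki-Birula cells of $H$ by varying the entries of a Hilbert--Burch matrix.
This line was continued by Evain \cite{Ev}, by Conca and Valla \cite{CV} and by Homs
and Winz \cite{HW}, among others. Oszer \cite{Osz} treats all the cells with one
matrix, and his construction is our starting point. Write a monomial ideal of
colength $d$ as
\[
E=(x^t,\,x^{t-1}y^{m_1},\ldots,y^{m_t}),\qquad 0=m_0<m_1\le\dots\le m_t,
\qquad d_i=m_i-m_{i-1}.
\]
Its \emph{spread-out matrix} is the $(t+1)\times t$ matrix
\[
\MM=\begin{pmatrix}
y^{d_1}+a_{1,1}&a_{1,2}&\cdots&a_{1,t}\\
-x+a_{2,1}&y^{d_2}+a_{2,2}&\cdots&a_{2,t}\\
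\vdots&\ddots&\ddots&\vdots\\
a_{t,1}&\cdots&-x+a_{t,t-1}&y^{d_t}+a_{t,t}\\
a_{t+1,1}&\cdots&a_{t+1,t-1}&-x+a_{t+1,t}
\end{pmatrix},
\qquad a_{i,j}=\sum_{0\le l<d_{\min(i,j)}}a_{i,j,l}\,y^l .
\]
The coefficients $\ab=(a_{i,j,l})$ are coordinates on a representation $B$ of $T$ of
dimension $2d$. The ideal $I_t(\MM)$ of maximal minors defines a family
$\pi\colon V(I_t(\MM))\to B$.

The main results of \cite{Osz} are its Theorems 8.4 and 8.10. For a cocharacter
$\psi$ of $T$, let $B^{+,\psi}\subset B$ be the attracting subspace. If $y$ has
non-negative degree, then $\pi$ induces an equivariant rational map $\phi^+$ from
$B^{+,\psi}$ to the cell centred at $[E]$, \'etale near the origin. If $y$ has
negative degree, the same holds after cutting the family with $y^{tm_t}=0$. One would
like to have such a map on the whole of $B$; compare the ``dream scenario'' of
\cite[Section 6]{Osz}. The family $\pi$ does not provide it in general, because
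additional points come in from infinity. Example~\ref{ex} shows that these points
cannot always be removed by passing to a subfamily. We remove them by changing the
matrix.

\begin{thmi}[Theorems \ref{main} and \ref{cells}, Corollary \ref{cover}]
For every monomial ideal $E$ there is an explicit correction $\widetilde\MM$ of $\MM$
whose maximal minors define a $T$-equivariant \'etale morphism
\[
\phi_E\colon B^\circ\to H,\qquad \phi_E(0)=[E],
\]
on a $T$-stable open neighbourhood $B^\circ$ of the origin in $B$. For every
cocharacter $\psi$, the restriction of $\phi_E$ to $B^{+,\psi}$ is $\phi^+$. As $E$
varies, the morphisms $\phi_E$ form a Nisnevich cover of $H$.
\end{thmi}

The correction is obtained by solving $t-1$ systems of linear equations. The theorem
also makes algebraic the descriptions of formal neighbourhoods in
\cite[Theorems 5.5 and 9.1]{Osz}.

The maps $\phi^+$ need not be injective \cite[Example 8.8]{Osz}. With additional free
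parameters, however, we can replace ``\'etale'' by ``open immersion''.

\begin{thmi}[Theorem \ref{stable}]
For every monomial ideal $E$ there is a representation $V$ of $T$ such that a
$T$-stable open neighbourhood of $([E],0)$ in $H\times V$ is equivariantly isomorphic
to a $T$-stable open neighbourhood of the origin in $B\times V$.
\end{thmi}

The best conceivable statement would be an equivariant open immersion of all of $B$
into $H$, for every $E$. The natural candidate for its image is Haiman's chart $U_E$
\cite{Hai}, which is known to be an affine space for several classes of ideals; see
\cite{Hui} and the survey \cite{Rob}. We show that the statement is false, whichever
neighbourhood one chooses.

\begin{thmi}[Theorem \ref{nogo}]
For $E=(x^5,x^2y^2,y^5)$, no $T$-stable open neighbourhood of $[E]$ in
$\Hilb^{16}(\A^2)$ is equivariantly isomorphic to a representation of $T$.
\end{thmi}

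Two intermediate statements remain undecided. We do not know whether one can take
$V=0$ in the second theorem, or whether a different correction gives $B^\circ=B$ in
the first without requiring \'etaleness away from the origin
(Question~\ref{question}).

If one forgets the torus, local parametrizations are supplied by general results.
Banecki proved that smooth rational complex varieties are uniformly retract rational
\cite{Ban24} and stably uniformly rational \cite{Ban25}. These results do not respect
a group action, and the equivariant problem is a different one: Petitjean \cite{Pet}
gives smooth rational $\G_m$-varieties which are not equivariantly uniformly
rational. Our correction shares with \cite{Ban24} the idea that a solution need only
be approximated along a suitable divisor. The other ingredients are classical: the
Krylov (or controllability) matrix of linear control theory, and Pad\'e
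approximation.

Section~\ref{s:prel} collects preliminaries. In Section~\ref{s:HB} we attach to a
Hilbert--Burch matrix a chain of determinants, the last of which controls finiteness
and flatness. Section~\ref{s:tangent} treats the tangent space. The correction is
constructed in Section~\ref{s:corr} and restricted to the cells in
Section~\ref{s:BB}. The second and third theorems are proved in
Sections~\ref{s:open} and~\ref{s:fail}.

\section{Preliminaries}\label{s:prel}

We identify $T$-actions on affine schemes with $\Z^2$-gradings, where $\wt x=(1,0)$
and $\wt y=(0,1)$. The word \emph{homogeneous} refers to this grading unless stated
otherwise. A \emph{representation} is a finite-dimensional representation of $T$,
viewed as an affine space.

A \emph{pointed $T$-scheme} is an affine $T$-scheme $X$ of finite type over $\kk$ with
a fixed $\kk$-point $o$. A homogeneous function $h$ with $h(o)\ne0$ has weight
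$(0,0)$, and the sets $\{h\ne0\}$ form a basis of the $T$-stable neighbourhoods of
$o$. ``Near $o$'' always means on such a neighbourhood. We write $X\approx X'$ if the
base points have equivariantly isomorphic pointed neighbourhoods.

\begin{lem}\label{linear}
Let $X$ be a pointed $T$-scheme and $W$ a representation. Let $Y\subset X\times W$ be
defined by $r$ homogeneous equations which vanish at $(o,0)$ and have degree at most
one in the coordinates of $W$. Suppose that their restrictions to $\{o\}\times W$ are
linearly independent, with common kernel $V$. Then $Y\approx X\times V$.
\end{lem}

\begin{proof}
In homogeneous coordinates on $W$, some $r\times r$ minor of the system is nonzero at
$o$. This minor is homogeneous. Invert it and apply Cramer's rule.
\end{proof}

\begin{lem}\label{unit}
Let $g\in\OO(X)[y]$ be monic and homogeneous. Let $q\in\OO(X)[y]$ have weight $(0,0)$
and restrict to $1$ at $o$. Then $q$ is invertible modulo $g$ near $o$.
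\end{lem}

\begin{proof}
The determinant of multiplication by $q$ on the free module $\OO(X)[y]/(g)$ is
homogeneous and equals $1$ at $o$.
\end{proof}

The \emph{standard monomials} of $E$ are the $x^{t-i}y^j$ with $1\le i\le t$ and
$0\le j<m_i$. The ideals for which they form a basis of the quotient make up an
affine $T$-stable open subscheme $U_E\subset H$ \cite[Proposition 2.1]{Hai}. Through
$U_E$ we regard $H$ as a pointed $T$-scheme with base point $[E]$.

A nonzero cocharacter $\psi=(\alpha,\beta)$ assigns the \emph{$\psi$-degree}
$\alpha w_1+\beta w_2$ to a weight $(w_1,w_2)$. The subspace $B^{+,\psi}$ is defined
by the vanishing of the coordinates of negative $\psi$-degree. We use the theorem of
Bia\l ynicki-Birula in the following form \cite{BB,JS}. The cell centred at $[E]$,
that is, the component through $[E]$ of the scheme of points having a limit under
$\psi$, is smooth. Its tangent space at $[E]$ is the part of $T_{[E]}H$ of
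non-negative $\psi$-degree. If no weight of $T_{[E]}H$ has $\psi$-degree zero, then
the cell consists of the points with limit $[E]$, and it is an affine space on which
$\G_m$ acts with positive weights.

\section{Hilbert--Burch matrices}\label{s:HB}

We fix $E$ and put $n_k=m_1+\dots+m_k$, so that $n_t=d$, and $n_0=n_{-1}=0$. In this
section we express the quotient by the maximal minors as the cokernel of a square
matrix in the single variable $y$.

\begin{defi}
A \emph{Hilbert--Burch matrix} over a $\kk[y]$-algebra $S$ is a matrix
\[
M=\begin{pmatrix}c\\ A-x\end{pmatrix},\qquad c\in S^{1\times t},\quad A\in S^{t\times t}.
\]
Its \emph{Krylov matrix} $K(M)$ has the rows $c,cA,\dots,cA^{t-1}$. We write $D_k(M)$
for the upper left $k\times k$ minor of $K(M)$, and set $D_0=D_{-1}=1$. If $S$ is
graded, we call $M$ \emph{homogeneous} when its $(i,j)$ entry has weight
$(i-j,\,m_j-m_{i-1})$.
\end{defi}

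The grading on $\kk[\ab]$ is the one which makes $\MM$ homogeneous. For homogeneous
$M$, the $(k,j)$ entry of $K(M)$ has weight $(k-j,m_j)$, so $D_k(M)$ has weight
$(0,n_k)$. Let $M_E$ be the value of $\MM$ at the origin. Then $K(M_E)$ is diagonal
with entries $y^{m_1},\dots,y^{m_t}$, and $D_k(M_E)=y^{n_k}$.

\begin{lem}\label{krylov}
As an $S$-module, $S[x]/I_t(M)$ is the cokernel of $L\cdot K(M)$ for a lower
unitriangular matrix $L$. In particular its zeroth Fitting ideal is $(D_t(M))$, and
$D_t(M)\in I_t(M)$.
\end{lem}

\begin{proof}
Up to sign, the maximal minors are $\chi=\det(x-A)=x^t+\chi_1x^{t-1}+\dots+\chi_t$
and the entries $g_1,\dots,g_t$ of the row $g=c\cdot\adj(x-A)$. We have
$xg=gA+\chi c$, and hence $I_t(M)=\chi S[x]+\sum_jSg_j$. The $g_j$ have degree less
than $t$ in $x$, so the quotient is the cokernel of their coefficient matrix. The
coefficient of $x^{t-i}$ in $g$ is
\begin{equation}\label{coeff}
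c\,(A^{i-1}+\chi_1A^{i-2}+\dots+\chi_{i-1}),
\end{equation}
so this matrix has the form $L\cdot K(M)$.
\end{proof}

\begin{lem}\label{flat}
Let $\Lambda$ be a Noetherian $\kk$-algebra and let $p\in\Lambda[y]$ be monic of
degree $d$. Let $S$ be a localization of $\Lambda[y]$ at elements which are invertible
modulo $p$. If $M$ is a Hilbert--Burch matrix over $S$ with $D_t(M)\in p\,S^\times$,
then $Z=S[x]/I_t(M)$ is a quotient of $\Lambda[x,y]$ and is locally free of rank $d$
over $\Lambda$.
\end{lem}

\begin{proof}
By Lemma~\ref{krylov}, $Z$ is a finite module over $S/(p)=\Lambda[y]/(p)$. So it is a
quotient of $\Lambda[x,y]$ and is finite over $\Lambda$. For a residue field $\kappa$
of $\Lambda$, the ring $S\otimes\kappa$ is a nonzero localization of $\kappa[y]$. The
presentation $S^t\to S^t$ of $Z$ has determinant $p$ up to a unit. Hence it is
injective after tensoring with $\kappa$, with a cokernel of dimension $d$. Flatness
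follows from \cite[Theorem 22.5]{Mat}.
\end{proof}

The ideal of $\Lambda[x,y]$ obtained in Lemma~\ref{flat} is $I_t(\overline M)+(p)$,
where $\overline M$ is the reduction of $M$ modulo $p$. Conversely, every ideal in
Haiman's chart has a distinguished matrix.

\begin{lem}\label{normal}
To each $I\in U_E(\Lambda)$ one can attach a Hilbert--Burch matrix $M^I$ over
$\Lambda[y]$ such that $I_t(M^I)=I$ and $p^I:=D_t(M^I)$ is monic of degree $d$. The
assignment is $T$-equivariant and commutes with base change, and it sends $E$ to
$M_E$.
\end{lem}

\begin{proof}
For $0\le j\le t$, let $g_j$ be the unique element of $I$ which differs from
$x^{t-j}y^{m_j}$ by a combination of standard monomials. Write
$g_0=x^t+\gamma_1x^{t-1}+\dots+\gamma_t$ and $g=(g_1,\dots,g_t)$. Let $C$ be the
matrix whose $i$-th row $C_i$ is the coefficient of $x^{t-i}$ in $g$. In this row the
diagonal entry is monic of degree $m_i$ and the other entries have smaller degree.
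Hence $\det C$ is monic of degree $d$. Moreover, division by $g_1,\dots,g_t$ reduces
every polynomial of $x$-degree less than $t$ to a combination of standard monomials.
Thus $g$ is a $\Lambda[y]$-basis of the elements of $I$ of $x$-degree less than $t$,
and $I=(g_0,\dots,g_t)$.

Put $c=C_1$. There is then a unique matrix $A$ with $xg-g_0c=gA$, and $(c,A)$ defines
$M^I$. Comparing coefficients gives $C_{i+1}=C_iA+\gamma_ic$ for $1\le i\le t$, where
$C_{t+1}=0$. Therefore $C_i=c(A^{i-1}+\gamma_1A^{i-2}+\dots+\gamma_{i-1})$ and
$c\,g_0(A)=0$. The first formula gives $D_t(M^I)=\det C$, so that
$c,cA,\dots,cA^{t-1}$ are linearly independent. The second, together with the
Cayley--Hamilton theorem, then gives $g_0=\det(x-A)$. Now \eqref{coeff} shows that
$g=c\cdot\adj(x-A)$, whence $I_t(M^I)=I$. The last assertions follow from the
uniqueness of each step.
\end{proof}

By Lemma~\ref{krylov}, the generic fibre of $\pi$ has length $\deg_yD_t(\MM)$. This
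can exceed $d$. The next example adds one parameter to \cite[Example 6.2]{Osz}.

\begin{exm}\label{ex}
Let $E=(x^2,y^3)$ and restrict $\MM$ to the family
\[
\begin{pmatrix}y^3+ey^2&ay^2\\-x+by^2&1\\0&-x\end{pmatrix},
\qquad D_1=y^2(y+e),\qquad D_2=y^4(y+e)(y+e-ab\,y^2).
\]
The last factor is irreducible over $\kk(a,b,e)$. Every monic divisor of $D_2$ of
degree $6$ is divisible by it, and so has a coefficient with a pole along $ab=0$. Thus
no closed subfamily is finite and flat of degree $6$ near the origin. On the other
hand, replacing the entry $1$ by $1+ab(y-e)$ turns $D_2$ into the monic polynomial
$y^4(y+e)(y+e-abe^2)$, and Lemma~\ref{flat} applies.
\end{exm}

\section{Tangent space}\label{s:tangent}

We need to know which changes of $M_E$ are invisible to first order. This also
reproves \cite[Theorem 5.4]{Osz}. Let $N$ be the space of $(t+1)\times t$ matrices
over $\kk[y]$. We view $B$ as the subspace of those matrices whose $(i,j)$ entry has
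degree less than $d_{\min(i,j)}$. Its dimension is $2\sum_i(t+1-i)d_i=2d$. For
$Q\in\kk[y]^{t\times t}$ and $\nu\in\kk[y]^{t\times1}$ put
\[
\rho(Q,\nu)=\begin{pmatrix}0&0\\ \nu&Q\end{pmatrix}M_E-M_EQ .
\]
The terms containing $x$ cancel, so $\rho(Q,\nu)\in N$.

\begin{lem}\label{gauge}
We have $N=B+\operatorname{im}\rho$.
\end{lem}

\begin{proof}
Set $Q_{i,0}=\nu_i$. The $(i,j)$ entry of $\rho(Q,\nu)$ is
$y^{d_j}Q_{i-1,j-1}-y^{d_i}Q_{i,j}$, where the first term is omitted for $i=1$ and the
second for $i=t+1$. Each diagonal can therefore be treated separately. On a diagonal
with $i\le j$ we move downwards and choose $Q_{i,j}$ so as to reduce the $(i,j)$ entry
modulo $y^{d_i}$. On a diagonal with $i>j$ we move upwards and choose $Q_{i-1,j-1}$ so
as to reduce it modulo $y^{d_j}$.
\end{proof}

\begin{prop}\label{tangent}
The rule $\delta\mapsto I_t(M_E+\varepsilon\delta)$, with $\varepsilon^2=0$, defines a
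linear map $\tau\colon N\to T_{[E]}H$. It vanishes on $y^dN$ and restricts to an
isomorphism $B\to T_{[E]}H$.
\end{prop}

\begin{proof}
In $\kk[\varepsilon][y]$ any polynomial $y^d+\varepsilon f$ is a unit times a monic
polynomial of degree $d$. So Lemma~\ref{flat} shows that $\tau$ is defined. The
homomorphism $\tau(\delta)\colon E\to R/E$ sends each maximal minor of $M_E$ to its
derivative in the direction $\delta$. Hence $\tau$ is linear, and it vanishes on
$y^dN$ because $y^d\in E$. It vanishes on $\operatorname{im}\rho$, since invertible row
and column operations preserve the ideal of minors. It is surjective by
Lemma~\ref{normal}. By Lemma~\ref{gauge} its restriction to $B$ is surjective as well,
and both spaces have dimension $2d$.
\end{proof}

\section{Correction strategy}\label{s:corr}

By Lemma~\ref{flat} we have to turn $D_t$ into a unit times a monic polynomial of
degree $d$. We treat $D_1,\dots,D_t$ one after another. Although $D_k$ has high degree
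in the entries of $M$, there is a direction along which it is linear.

For $k\ge2$, let $v$ be the last column of the adjugate of the upper left
$(k-1)\times(k-1)$ block of $K(M)$. Let $W_k(M)$ be the $(t+1)\times t$ matrix with
$v_1,\dots,v_{k-1}$ in the positions $(2,k),\dots,(k,k)$ and zeros elsewhere. Let
$W_1(M)$ have $1$ in position $(1,1)$ and zeros elsewhere. In all cases the $(k,k)$
entry of $W_k(M)$ is $D_{k-2}(M)$.

\begin{lem}\label{move}
Let $\mu\in S$ and $M'=M+\mu W_k(M)$. Then
\[
D_j(M')=D_j(M)\ \text{ for }j<k,\qquad D_k(M')=D_k(M)+\mu D_{k-1}(M)^2,
\qquad W_k(M')=W_k(M).
\]
If $M$ is homogeneous and $\mu$ has weight $(0,n_k-2n_{k-1})$, then $M'$ is
homogeneous.
\end{lem}

\begin{proof}
This is clear for $k=1$. For $k\ge2$, extend $v$ by zeros to length $t$, and let $e_k$
be the $k$-th unit row. Then $c'=c$ and $A'=A+\mu ve_k$. The rows $r_i=cA^{i-1}$
satisfy $r_iv=0$ for $i\le k-2$ and $r_{k-1}v=D_{k-1}(M)$. Consequently $r'_i=r_i$ for
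$i\le k-1$, and $r'_k=r_k+\mu D_{k-1}(M)e_k$. The three identities follow. Finally,
$v_i$ has weight $(i+1-k,\,n_{k-1}-m_i)$, so $\mu v_i$ has the weight
$(i+1-k,\,m_k-m_i)$ required in position $(i+1,k)$.
\end{proof}

Thus $D_k$ matters only modulo $D_{k-1}^2$. Once $D_{k-1}$ is monic up to a unit, this
is a question about a finite algebra, and there it becomes linear.

Let $\m=(\ab)$. Let $\Lambda$ and $S$ be the localizations of $\kk[\ab]$ and
$\kk[\ab][y]$ at their elements of weight $(0,0)$ with constant term $1$. These are
graded rings, $\Lambda[y]\subset S$, and $S/\m S=\kk[y]$. By Lemma~\ref{unit},
$S/(g)=\Lambda[y]/(g)$ for every monic homogeneous $g\in\Lambda[y]$.

\begin{lem}\label{pade}
Let $f\in S$ be homogeneous with $f\equiv y^n \pmod{\m}$. Let $g\in\Lambda[y]$ be monic
and homogeneous of degree $s>n$. There is a unique pair $u,p\in\Lambda[y]$ such that
\[
uf\equiv p \pmod g,\qquad \deg u<s-n,\qquad p\text{ is monic of degree }n.
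\]
Both are homogeneous, $u$ is a unit of $S$, and $p-uf\in\m gS$.
\end{lem}

\begin{proof}
Write $p=y^n+r$. We have to solve $uf-r=y^n$ in $\Lambda[y]/(g)$. This is a system of
$s$ linear equations in the $s$ coefficients of $u$ and $r$. Modulo $\m$ it reads
$y^nu-r\equiv y^n\pmod{y^s}$, with the unique solution $u=1$, $r=0$. Its determinant
is therefore homogeneous and nonzero modulo $\m$, hence a unit. So the solution exists
and is unique and homogeneous. The element $u$ has weight $(0,0)$ and is $1$ modulo
$\m$, so it is a unit of $S$. If $p-uf=wg$, then $wy^s=0$ in $S/\m S$, so
$w\in\m S$.
\end{proof}

\begin{defi}\label{correction}
Put $\MM_1=\MM$, $p_1=y^{d_1}+a_{1,1}$ and $u_1=1$. For $k=2,\dots,t$, let $(u_k,p_k)$
be the pair given by Lemma~\ref{pade} for $f=D_k(\MM_{k-1})$ and $g=y^dp_{k-1}^2$, and
put
\[
\mu_k=\frac{u_{k-1}^2}{u_k}\cdot\frac{p_k-u_kD_k(\MM_{k-1})}{p_{k-1}^2}\in y^d\m S,
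\qquad \MM_k=\MM_{k-1}+\mu_kW_k(\MM_{k-1}).
\]
The \emph{corrected matrix} is $\widetilde\MM=\MM_t$.
\end{defi}

Lemma~\ref{pade} applies at each step. Indeed, by induction $\MM_{k-1}$ is homogeneous
and reduces to $M_E$ modulo $\m$, and $\deg g=d+2n_{k-1}>n_k$.

\begin{thm}\label{main}
There is an invariant $h\in\kk[\ab]$ with $h(0)=1$ such that the ideal
$I_t(\widetilde\MM\bmod p_t)+(p_t)$ defines a finite flat family of degree $d$ over
$B^\circ=\{h\ne0\}$. The induced morphism $\phi_E\colon B^\circ\to H$ is
$T$-equivariant and \'etale, and $\phi_E(0)=[E]$.
\end{thm}

\begin{proof}
We claim that $D_j(\MM_k)=p_j/u_j$ for $j\le k$. This holds for $k=1$. If it holds for
$k-1$, then by Lemma~\ref{move} the minors $D_j$ with $j<k$ do not change, and
\[
D_k(\MM_k)=D_k(\MM_{k-1})+\mu_k\,p_{k-1}^2/u_{k-1}^2=p_k/u_k .
\]
In particular $D_t(\widetilde\MM)\in p_tS^\times$. Lemma~\ref{flat} gives a homogeneous
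ideal of $\Lambda[x,y]$ whose quotient is locally free of rank $d$. It extends over a
$T$-stable neighbourhood of the origin and defines an equivariant morphism $\phi_E$
with $\phi_E(0)=[E]$.

We have $\widetilde\MM\equiv\MM$ modulo $y^d\m S$, and
$S/\m^2S=(\kk[\ab]/\m^2)[y]$. By Proposition~\ref{tangent}, the differential of
$\phi_E$ at the origin is the isomorphism $\tau|_B$. Source and target are smooth, so
$\phi_E$ is \'etale at the origin. Its \'etale locus is open and $T$-stable, and we
choose $h$ so that $B^\circ$ lies in it.
\end{proof}

\section{Bia\l ynicki-Birula decomposition}\label{s:BB}

We now restrict $\phi_E$ to the attracting subspaces, where the correction has no
effect on the family.

\begin{thm}\label{cells}
Let $\psi=(\alpha,\beta)$ be a nonzero cocharacter and write $B^+=B^{+,\psi}$.
\begin{enumerate}
\item Near the origin of $B^+$, the family of Theorem~\ref{main} is defined by
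$I_t(\MM)$ if $\beta\ge0$, and by $I_t(\MM)+(y^{tm_t})$ if $\beta<0$. Thus $\phi_E$
restricts to $\phi^+$. It maps $B^\circ\cap B^+$ to the cell centred at $[E]$, and this
map is \'etale near the origin.
\item If no coordinate of $B$ has $\psi$-degree zero, then $B^+\subset B^\circ$ and
$\phi_E$ maps $B^+$ isomorphically onto the cell.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Functions of negative $\psi$-degree vanish on $B^+$, and the coefficient of $y^l$
in $D_k(\MM)$ has weight $(0,n_k-l)$.

If $\beta>0$, it follows that $\deg_yD_k(\MM)\le n_k$ on $B^+$. If $\beta=0$, all these
coefficients have $\psi$-degree zero. On $B^+$ they then involve only the coordinates
$a_{i,i,l}$, so $D_k(\MM)=\prod_{i\le k}(y^{d_i}+a_{i,i})^{k+1-i}$ and the same bound
holds. In both cases the coefficient $e$ of $y^{n_k}$ is a unit of $\Lambda$. By
induction on $k$, the unique solution of the system in Lemma~\ref{pade} restricts to
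$u_k=1/e$, $p_k=D_k(\MM)/e$. Hence $\mu_k=0$ on $B^+$. So $\widetilde\MM=\MM$ there,
and $p_t\in I_t(\MM)$.

If $\beta<0$, the lower coefficients of $p_t$ vanish on $B^+$, so $p_t=y^d$. As
$\widetilde\MM\equiv\MM$ modulo $y^d$, the family is defined by $I_t(\MM)+(y^d)$. For
the same reason $D_t(\MM)=y^dq$ on $B^+$, where $q$ is invertible modulo $y^{tm_t}$ by
Lemma~\ref{unit}. Since $tm_t\ge d$, we get
$I_t(\MM)+(y^d)=I_t(\MM)+(y^{tm_t})$.

The set $B^\circ\cap B^+$ is connected, and each of its points has a limit in
$B^\circ$, because $h$ is invariant. So it maps to the cell. The differential at the
origin is the part of $\tau|_B$ of non-negative $\psi$-degree, and is an isomorphism.

(2) Here $h=1$ on $B^+$. The map from $B^+$ to the cell corresponds to a graded
homomorphism between positively graded polynomial rings in the same number of
variables. It is surjective by the graded Nakayama lemma, and hence bijective.
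\end{proof}

\begin{cor}\label{cover}
The morphisms $\phi_E$ form a Nisnevich cover of $H$: they are \'etale, and every point
of $H$ with values in a field lifts along one of them. More precisely, for
$\psi=(d+1,1)$ the scheme $H$ is the disjoint union of the cells
$\phi_E(B^{+,\psi})\cong\A^{d+m_t}$.
\end{cor}

\begin{proof}
The coordinate $a_{i,j,l}$ has weight $(i-j,\,m_j-m_{i-1}-l)$. The second entry has
absolute value at most $d$ and is positive for $i=j$. So the $\psi$-degree is positive
for $i\ge j$ and negative for $i<j$, and there are $d+m_t$ coordinates with $i\ge j$.

Every ideal of colength $d$ has a limit under $\psi$, namely its initial ideal. The
limit is graded by $\psi$-degree, so it contains $y^d$. It is monomial, because the
monomials not divisible by $y^d$ have distinct $\psi$-degrees. Now apply
Theorem~\ref{cells}(2).
\end{proof}

The image of $\phi_E$ is open and $T$-stable. It therefore contains every $[I]$ whose
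orbit has $[E]$ in its closure. So the charts $\phi_E$ give \'etale neighbourhoods in
the situation where \cite[Theorem 9.1]{Osz} considers formal ones.

\section{Open immersions}\label{s:open}

In Definition~\ref{correction} we selected one solution at each step. Here we
parametrize all the solutions, which makes each step reversible. Residue classes modulo
a monic polynomial are represented by their remainders. Division with remainder by a
monic polynomial is given by polynomial formulas, so the constructions below are
morphisms of schemes. They are equivariant when the coefficients of each polynomial are
weighted so as to make the formulas homogeneous.

\begin{defi}
For $J\subset\{1,\dots,t\}$, let $X_J$ be the scheme of collections
$((p_j)_{j\in J},M)$ of the following kind. Each $p_j$ is a monic polynomial in $y$ of
degree $n_j$. The matrix $M$ is a Hilbert--Burch matrix modulo
$G_J=\prod_{j\in J}p_j^2$, and
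\[
D_j(M)\equiv0\pmod{p_j}\qquad\text{for all }j\in J.
\]
We write $M=M_E+\delta$, where the entries of $\delta$ have degree less than
$\deg G_J$. This makes $X_J$ a closed $T$-stable subscheme of a representation. Its
base point is $p_j=y^{n_j}$, $\delta=0$. Note that $X_\emptyset$ is a point.
\end{defi}

\begin{lem}\label{step}
Let $k\notin J$, and suppose that $k=1$ or $k-1\in J$. Then
$X_{J\cup\{k\}}\approx X_J\times V$ for some representation $V$.
\end{lem}

\begin{proof}
Write $G=G_J$, $p=p_k$, $n=n_k$ and $n'=n_{k-2}$. A point of $X_{J\cup\{k\}}$ consists
of a point $\xi=((p_j),M)$ of $X_J$, a monic $p$ of degree $n$, and a matrix $\delta$
modulo $p^2$, subject to
\begin{equation}\label{cond}
D_k(M+G\delta)\equiv0\pmod p .
\end{equation}

\emph{Step 1: new coordinates for $\delta$.} Let $\Omega$ be the space of matrices whose
entries have degree less than $2n$ and whose $(k,k)$ entry has degree less than $n'$.
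For $\eta\in\Omega$ and a polynomial $\mu$ of degree less than $2n-n'$, put
\[
\delta=\eta+\mu\,W_k(M+G\eta)\bmod p^2 .
\]
We construct an inverse near the base point. Given $\delta$, we require the remainder
$\eta$ of $\delta-\mu W_k(M+G\delta)$ modulo $p^2$ to lie in $\Omega$. This is a square
linear system for $\mu$. It is invertible at the base point, where the $(k,k)$ entry of
$W_k$ is $y^{n'}$. In either direction, the last identity of Lemma~\ref{move} gives
$W_k(M+G\eta)\equiv W_k(M+G\delta)$ modulo $p^2$. So the two maps are mutually
inverse.

\emph{Step 2: the equation.} Put $f=D_k(M+G\eta)$. By hypothesis
$D_{k-1}(M+G\eta)=p_{k-1}q$, where $q=1$ at the base point; for $k=1$ we take
$p_0=q=1$. Let $g=Gp_{k-1}^2$, a monic polynomial. By Lemma~\ref{move}, condition
\eqref{cond} becomes $f+gq^2\mu\equiv0\pmod p$.

Write $\mu=\mu_0+p\mu_1$ with $\deg\mu_0<n$ and $\deg\mu_1<n-n'$. The coefficients of
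$\mu_1$ are unconstrained. By Lemma~\ref{unit} we may replace $\mu_0$ by
$\bar\mu=q^2\mu_0\bmod p$. Hence $X_{J\cup\{k\}}$ is, near its base point, the product
of a representation and
\[
Y=\{(\xi,\eta,p,\bar\mu): f+g\bar\mu\equiv0\ (\mathrm{mod}\ p)\}.
\]

\emph{Step 3: exchanging $p$ and $g$.} The identity $f+g\bar\mu=pu$ gives a bijection
between the classes $\bar\mu$ modulo $p$ with $f+g\bar\mu\equiv0\pmod p$ and the
classes $u$ modulo $g$ with $f\equiv pu\pmod g$. At the base point $u=1$, so near it we
may use $u'=u^{-1}\bmod g$ as a coordinate instead of $u$. Then $Y$ is defined by
\[
u'f\equiv p\pmod g .
\]
Since $f$ and $g$ depend only on $(\xi,\eta)$, these are equations of degree at most one
in $u'-1$ and $p-y^n$. At the base point of $X_J\times\Omega$ they are the coefficients
of $y^n(u'-1)-(p-y^n)$ modulo $y^{\deg g}$, which are linearly independent.
Lemma~\ref{linear} gives $Y\approx X_J\times\Omega\times V'$ for a representation $V'$.
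\end{proof}

It remains to compare one of the schemes $X_J$ with the Hilbert scheme.

\begin{lem}\label{compare}
There are representations $\Gamma$ and $V$ with
$H\times\Gamma\approx X_{\{t\}}\times V$.
\end{lem}

\begin{proof}
Put $X=X_{\{t\}}$, $p=p_t$ and $\ell=2dt(t+1)$. The scheme $X$ is defined by the $d$
coefficients of the remainder of $D_t(M)$ modulo $p$. For $M=M_E$ this remainder is
$y^d-p$. So $X$ is smooth of dimension $\ell$ at its base point.

On $X$ we have $D_t(M)=pq$, with $q$ invertible modulo $p$ near the base point. There
Lemma~\ref{flat} gives an equivariant morphism
\[
\theta\colon X\to U_E,\qquad (p,M)\mapsto I_t(M)+(p).
\]
If $I=\theta(p,M)$, then $p^I$ and $p$ generate the same Fitting ideal once $q$ is
inverted. Hence $p^I\equiv0\pmod p$, and so $p^I=p$.

Let $\Gamma$ be the space of pairs $(Q,\nu)$ as in Section~\ref{s:tangent} whose
entries have degree less than $2d$. We take $(1,0)$ as its origin, and set
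$\wt Q_{i,j}=(i-j,\,m_j-m_i)$ and $\wt\nu_i=(i,-m_i)$. It has dimension $\ell$. Near the
base point, define $Y\subset X\times\Gamma$ by
\begin{equation}\label{equiv}
P\,M\equiv M^I\,Q\pmod{p^2},\qquad\text{where }
P=\begin{pmatrix}1&0\\ \nu&Q\end{pmatrix},\quad I=\theta(p,M).
\end{equation}
The terms containing $x$ cancel. So \eqref{equiv} consists of $\ell$ homogeneous
equations, of degree at most one in the coordinates of $\Gamma$.

We claim that $(\theta,\mathrm{id})$ induces $Y\approx H\times\Gamma$. Given
$(I,Q,\nu)$ near the base point, put $p=p^I$. Then $Q$ is invertible modulo $p^2$ by
Lemma~\ref{unit}, and \eqref{equiv} has the unique solution $M=P^{-1}M^IQ$. This is a
Hilbert--Burch matrix modulo $p^2$ with the same ideal of minors as $M^I$. By
Lemma~\ref{krylov}, $D_t(M)\equiv0\pmod p$. Thus $(p,M)\in X$ and $\theta(p,M)=I$,
which proves the claim. In particular $Y$ is smooth of dimension $\ell+2d$ at its base
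point.

Over the base point of $X$, the equations \eqref{equiv} read
$\rho(Q-1,\nu)\equiv0\pmod{y^{2d}}$. By Lemma~\ref{gauge} they have rank at least
$\ell-2d$. Choose $\ell-2d$ of them which are independent there. By
Lemma~\ref{linear} they define a scheme $Y'\approx X\times V$ with $\dim V=2d$. Now $Y$
is a closed $T$-stable subscheme of $Y'$, and both are smooth of dimension $\ell+2d$ at
the base point. So they coincide near it.
\end{proof}

\begin{thm}\label{stable}
For every monomial ideal $E$ there is a representation $V$ such that
$H\times V\approx B\times V$, with base points $([E],0)$ and $(0,0)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{step} along the two chains
\[
\emptyset\subset\{1\}\subset\{1,2\}\subset\dots\subset\{1,\dots,t\},\qquad
\{t\}\subset\{1,t\}\subset\{1,2,t\}\subset\dots\subset\{1,\dots,t\}.
\]
We obtain representations $V_1,V_2$ with
$V_1\approx X_{\{1,\dots,t\}}\approx X_{\{t\}}\times V_2$. By Lemma~\ref{compare},
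$H\times V\approx V_3$ for $V=\Gamma\times V_2$ and some representation $V_3$. Comparing
tangent spaces and using Proposition~\ref{tangent}, we get $V_3\cong B\times V$.
\end{proof}

An equivariant isomorphism preserves attracting loci. So Theorem~\ref{stable} also
gives, for every $\psi$, an open immersion of a neighbourhood of the origin in
$B^{+,\psi}\times V^{+,\psi}$ into the product of the cell with $V^{+,\psi}$. This
includes the cells whose fixed locus has positive dimension.

\section{Where affine charts do not exist}\label{s:fail}

Our charts are open subsets of representations. We show that in general there is no
equivariant open immersion of a whole representation. In this section $R_j$ denotes the
space of forms of degree $j$.

\begin{thm}\label{nogo}
Let $E=(x^5,x^2y^2,y^5)$. No $T$-stable open neighbourhood of $[E]$ in
$H=\Hilb^{16}(\A^2)$ is equivariantly isomorphic to a representation.
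\end{thm}

\begin{proof}
Suppose that $U$ is such a neighbourhood. We may assume that $\kk$ is algebraically
closed. We use twice the following fact. If an affine space is open in a smooth
variety, then the components of its complement are divisors whose classes form a basis
of the Picard group. Indeed, an affine space is affine, has only constant units, and has
trivial Picard group.

\emph{Step 1: the graded ideals.} The quotient $R/E$ has Hilbert function
$(1,2,3,4,4,2)$ for the standard grading. The graded ideals with this function form a
connected component $F$ of the fixed locus of the diagonal $\G_m\subset T$. Such an ideal
is given by a quartic $f=\sum_if_ix^{4-i}y^i$, up to a scalar, and a two-dimensional
quotient of $\mathcal Q_f=R_5/\langle xf,yf\rangle$. So $F$ is the Grassmann bundle of
rank two quotients of a rank four bundle $\mathcal Q$ on $\PP^4$. Let $\mathcal U$ be
the universal quotient. Then $\Pic F$ has the basis $\OO(1)$, $\det\mathcal U$. The
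determinant $\mathcal L$ of the tautological bundle of $H$ restricts to
$\OO(1)\otimes\det\mathcal U$. The fixed locus of $\G_m$ in $U$ is a linear space
containing $[E]$, and therefore
\[
U\cap F\cong\A^8 .
\]

\emph{Step 2: the boundary of $U$.} In Corollary~\ref{cover} there is one cell of
dimension $2d$ and one of dimension $2d-1$, so $\Pic H$ is cyclic. Also $U\ne H$, since
$U$ contains only one $T$-fixed point. Hence $H\setminus U$ is an irreducible divisor
$\Delta$, and $\mathcal L\cong\OO(r\Delta)$ for some $r\in\Z$. Take a line through $[E]$
in a fibre of $F\to\PP^4$. It is not contained in $\Delta$ and has $\mathcal L$-degree
one. So $r=1$.

The divisor $\Delta|_F$ has the form $r_1\Delta_1+r_2\Delta_2$, where $r_i\ge1$ and the
$\Delta_i$ are $T$-stable prime divisors forming a basis of $\Pic F$. Their degrees on a
line in a fibre are non-negative, and the degree of $\Delta|_F$ is one. So we may assume
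that $r_1=1$, that $\Delta_1$ has degree one and that $\Delta_2$ has degree zero. Then
$\Delta_2$ is the preimage of a hypersurface in $\PP^4$, which is a hyperplane by the
basis property. It is $T$-stable and misses $x^2y^2$, so it is $\{f_2=0\}$.

The divisor $\Delta_1$ is defined by a section $\omega$ of
$\det\mathcal U\otimes\OO(1-r_2)$, that is, of $(\bigwedge^2\mathcal Q)(1-r_2)$ on
$\PP^4$. The presentation $0\to\OO(-1)^2\to R_5\otimes\OO\to\mathcal Q\to0$ gives a
resolution
\[
0\to\OO(-2)^3\to\OO(-1)^{12}\to\textstyle\bigwedge^2R_5\otimes\OO
\to\bigwedge^2\mathcal Q\to0 .
\]
It shows that $H^0(\bigwedge^2\mathcal Q)=\bigwedge^2R_5$ and that negative twists have
no sections. So $r_2=1$ and $\omega\in\bigwedge^2R_5$. Put $e_i=x^{5-i}y^i$. As $\omega$
is a weight vector and does not vanish at $[E]$, we may scale it so that
\[
\omega=e_1\wedge e_4+a\,e_0\wedge e_5+b\,e_2\wedge e_3,\qquad a,b\in\kk .
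\]

\emph{Step 3: $a=b=0$.} The generic fibre of $U\cap F\to\PP^4$ is a localization of
$\A^8$, so its Chow group $\CH^2$ vanishes. It is also the complement of the hyperplane
section $\omega=0$ in the Grassmannian $\mathrm{Gr}(2,4)$, for which $\CH^2=\Z^2$.
Suppose that $\omega$ is nondegenerate in $\bigwedge^2\mathcal Q_f$ for the generic $f$.
Then the section is a smooth quadric threefold, whose Picard group has rank one. This
contradicts the localization sequence \cite[Proposition 1.8]{Ful}. So the Pfaffian of
$\omega$ in $\bigwedge^4\mathcal Q_f$ vanishes identically. Wedging it with
$xf\wedge yf$, we obtain
\[
\pm a(f_2^2-f_1f_3)\pm b\,f_0f_4\pm ab(f_1f_3-f_0f_4)=0 .
\]
The coefficient of $f_2^2$ gives $a=0$, and then $b=0$.

\emph{Step 4: counting points.} We have shown that $U\cap F$ is the locus where
$f_2\ne0$ and $x^4y,xy^4$ form a basis of $\mathcal U$. This locus is defined over $\Z$,
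and we count its points over a finite field $\mathbb F_q$. Normalize $f_2=1$, which
leaves $q^4$ quartics. The fibre over $f$ has $q^4$ points if $x^4y$ and $xy^4$ are
independent in $\mathcal Q_f$, and is empty otherwise.

They are dependent exactly when $\lambda f\in\langle x^4y,xy^4\rangle$ for a nonzero
linear form $\lambda$. The choices $\lambda=x$ and $\lambda=y$ force $f_2=0$. So we may
take $\lambda=x-\zeta y$ with $\zeta\ne0$. Then $\lambda f$ is proportional to
$xy(x^3-\zeta^3y^3)$, and
\[
f=\zeta^{-1}xy\,(x^2+\zeta xy+\zeta^2y^2).
\]
There are $q-1$ such quartics, so the locus has $q^4(q^4-q+1)\ne q^8$ points. But an
isomorphism with $\A^8$ over $\kk$ would be defined over a finitely generated subring of
$\kk$, and would specialize to an isomorphism over a finite field. This is a
contradiction.
\end{proof}

Between Theorems~\ref{main} and~\ref{stable} on one side and Theorem~\ref{nogo} on the
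other lie two statements which we have not been able to decide.

\begin{quest}\label{question}
Let $E$ be a monomial ideal. Can one take $V=0$ in Theorem~\ref{stable}? Is there a
$T$-equivariant morphism $B\to H$, defined everywhere, which sends the origin to $[E]$
and is \'etale there?
\end{quest}

\end{document}
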